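\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\lH}{\overleftarrow{H}}
\newcommand{\rH}{\overrightarrow{H}}
\newcommand{\lC}{\overleftarrow{C}}
\newcommand{\rC}{\overrightarrow{C}}
\newcommand{\cqfd}{\hfill$\blacksquare$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\title{\bf A SHORT PROOF OF THE INVARIANCE PRINCIPLE\\
FOR BRANCHING PROCESSES WITH IMMIGRATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Duquesne's invariance principle for Galton-Watson
processes with immigration: convergence of the one-dimensional marginals,
convergence of the offspring and immigration random walks, and functional
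convergence are equivalent. Observing the process at two independent
geometric times yields a $2\times2$ linear system for the branching and
immigration mechanisms, and these converge because the coefficients do.
In the last part we combine this principle with the limit theorem for trees
without immigration to recover the three other theorems of Duquesne's paper:
the convergence of the left and right contours, the Ray-Knight property, and
the limit of L\'evy trees conditioned to be high.

\medskip\noindent{\it MSC subject classifications:} 60F17, 60J80.

\medskip\noindent{\it Key words and phrases:} branching process,
immigration, invariance principle, resolvent, contour process, Ray-Knight
theorem, size-biased tree.
\end{abstract}

\section{Introduction}

\subsection{Galton-Watson processes and trees with immigration.}

Let $\mu,\nu$ be probability measures on $\N=\{0,1,\ldots\}$ with generating
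functions $g,f$. A GWI$(\mu,\nu)$-process is a Markov chain on $\N$ whose
transition law from $k$ has generating function $g^kf$.

When $\mu$ has mean at most $1$, Duquesne \cite{Du} describes its genealogy by
a planar tree built on an infinite path $u_0,u_1,\ldots$, the {\it spine}.
Besides $u_{k+1}$, the vertex $u_k$ has $i_k$ children on the left of the
spine and $j_k$ on the right. The pairs $(i_k,j_k)$ are i.i.d.\ with a law
$\rho$ on $\N^2$. Each of these children is the root of an independent
GW$(\mu)$-tree, called a {\it bush}. We call the result a
GWI$(\mu,\rho)$-tree; the dispatching distribution of \cite{Du} is
$r(k,j)=\rho(j-1,k-j)$. The generation sizes, spine excluded, form a
GWI$(\mu,\nu)$-process started at $0$, where $\nu$ is the law of $i_0+j_0$.
The {\it left} and {\it right contours} record the height of a walker going
round the tree at unit speed, starting from $u_0$ on the left and on the right
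respectively.

\subsection{Background on the continuous objects.}

Let $X$ be a L\'evy process without negative jumps and $W$ a subordinator,
both unkilled and possibly deterministic, with
$\E[e^{-\lambda X_1}]=e^{\psi(\lambda)}$ and
$\E[e^{-\lambda W_1}]=e^{-\varphi(\lambda)}$. Under the condition
\begin{equation}\label{cons}
\int_{0+}\frac{d\lambda}{|\psi(\lambda)|}=\infty ,
\end{equation}
the conservative continuous-state branching process with immigration
CSBPI$(\psi,\varphi)$ of Kawazu and Watanabe \cite{KW} is the Markov process
on $[0,\infty)$ with transition kernels
\begin{equation}\label{cbi}
\E_y[e^{-\lambda Y_t}]=\exp\Big(-y\,u(t,\lambda)-\int_0^t
\varphi(u(s,\lambda))\,ds\Big),
\end{equation}
where $\partial_tu=-\psi(u)$ and $u(0,\lambda)=\lambda$.

For the results on trees, and only for those, we assume that $X$ does not
drift to $+\infty$ and that Grey's condition holds:
\begin{equation}\label{grey}
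\alpha:=\psi'(0+)\ge0,\qquad \int_1^\infty\frac{d\lambda}{\psi(\lambda)}<\infty .
\end{equation}
Then $X$ has a continuous {\it height process} $H$ \cite{LGLJ,DLG}. Put
$I_t=\inf_{[0,t]}X$. We recall from Chapter 1 of \cite{DLG} that the
excursion intervals of $H$ away from $0$ are the maximal intervals of constancy
of $I$, and that the excursions, indexed by $-I$, form a Poisson process. Its
intensity $N$ satisfies
\begin{equation}\label{v}
N(\sup H>a)=v(a),\qquad\hbox{where}\quad
\int_{v(a)}^\infty\frac{d\lambda}{\psi(\lambda)}=a .
\end{equation}
We write $\zeta$ for the duration of an excursion and
$N_{(a)}=N(\,\cdot\mid\sup H>a)$.

Let $(U,V)$ be a bivariate subordinator with strictly increasing coordinates
and $\E[e^{-\lambda U_1-\lambda'V_1}]=e^{-\Phi(\lambda,\lambda')}$. Let
$(H',I')$ be a copy of $(H,I)$, the three pairs being independent. The
{\it left and right height processes} of \cite{Du} are
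$$\lH_t=H_t+U^{-1}_{-I_t},\qquad \rH_t=H'_t+V^{-1}_{-I'_t},$$
where $U^{-1}_y=\inf\{a:U_a>y\}$ and $V^{-1}$ is defined likewise. Both are
continuous and tend to infinity.

\subsection{Statements of the main results.}

Fix $x\ge0$, integers $\gamma_p\to\infty$, and arbitrary laws $\mu_p,\nu_p$ on
$\N$. Let $pY^p_t$ be the value at generation $[\gamma_pt]$ of a
GWI$(\mu_p,\nu_p)$-process started at $[px]$. The main result is Theorem 1.4
of \cite{Du}. It has the longest proof in that paper, and we shall derive the
other three theorems from it.

\begin{theorem}\label{main}
The following are equivalent.

\noindent(i) For each $t\ge0$, $Y^p_t$ converges in distribution to $Z_t$,
where $Z$ is a finite, stochastically continuous process that is not
constant.

\noindent(ii) There are $X$ and $W$ as above, satisfying (\ref{cons}) and
$\varphi\ne x\psi$, such that, weakly,
\begin{equation}\label{rw}
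\mu_p\Big(\frac{\cdot-1}{p}\Big)^{*p\gamma_p}\longrightarrow\P(X_1\in\cdot\,),
\qquad
\nu_p\Big(\frac{\cdot}{p}\Big)^{*\gamma_p}\longrightarrow\P(W_1\in\cdot\,).
\end{equation}
Here the two measures being convolved are the laws of $(\xi-1)/p$ and
$\xi'/p$, for $\xi\sim\mu_p$ and $\xi'\sim\nu_p$.

\noindent(iii) $Y^p$ converges in distribution in $\D([0,\infty),\R)$ to a
non-constant conservative CSBPI started at $x$.

\noindent Moreover, (\ref{cons}) and (\ref{rw}) always imply that $Y^p$
converges in $\D([0,\infty),\R)$ to the CSBPI$(\psi,\varphi)$ started at $x$,
whether or not it is constant.
\end{theorem}

The statement differs from that of \cite{Du} in two small ways. The
requirement that $\P(Z_t>0)>0$ for all $t>0$ is dropped from (i), since it
follows from (iii) and (\ref{cbi}). In (ii), the condition $\varphi\neq x\psi$
replaces ``$X$ is non-constant''. This correction is needed: $\mu_p=\delta_1$
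with nontrivial immigration gives (iii) with $X=0$, while $x=0$ and
$\nu_p=\delta_0$ give a constant limit whatever $X$ is.

The next three statements are Theorems 1.2, 1.5 and 1.3 of \cite{Du}. They
assume (\ref{grey}).

\begin{theorem}\label{RK}
Almost surely, the limit
$$\ell_a=\lim_{\epsilon\downarrow0}\frac1\epsilon\int_0^\infty
\big({\bf 1}_{\{a<\lH_t\le a+\epsilon\}}+{\bf 1}_{\{a<\rH_t\le a+\epsilon\}}\big)dt$$
exists for all $a\ge0$. The process $\ell$ is a c\`adl\`ag
CSBPI$(\psi,\varphi)$ started at $0$, with
$\varphi(\lambda)=\Phi(\lambda,\lambda)$.
\end{theorem}

The local times $\overleftarrow L^a_t,\overrightarrow L^a_t$ of \cite{Du} are
the limits in probability of the same integrals restricted to $[0,t]$. On the
event that $\lH$ and $\rH$ stay above $a+1$ after time $t$, the restriction
changes nothing. Letting $t\to\infty$ gives
$\ell_a=\overleftarrow L^a_\infty+\overrightarrow L^a_\infty$ a.s.\ for each
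$a$. We neither use nor reprove the construction of local times at finite
times.

Now let $\mu_p$ be critical or subcritical, with generating function $g_p$,
and let $\tau_p$ be a GWI$(\mu_p,\rho_p)$-tree. Let $\lC^p_t,\rC^p_t$ be its
contours at time $2p\gamma_pt$, divided by $\gamma_p$. Let $pY^p_a$ be its
number of non-spine vertices at generation $[\gamma_pa]$ (misprinted as
$[p\gamma_pa]$ in the arXiv version of \cite{Du}). Consider the hypotheses
\begin{gather}
\mu_p\Big(\frac{\cdot-1}{p}\Big)^{*p\gamma_p}\to\P(X_1\in\cdot\,),\qquad
\liminf_{p\to\infty}g_p^{\circ[\delta\gamma_p]}(0)^p>0\quad\hbox{for all }\delta>0,
\label{A}\\
\frac1p\sum_{k<\gamma_p}(i_k,j_k)\longrightarrow(U_1,V_1)\quad
\hbox{in distribution}.\label{B}
\end{gather}

\begin{theorem}\label{contour}
Under (\ref{A}) and (\ref{B}), $((\lC^p,\rC^p),Y^p)$ converges in distribution
to $((\lH,\rH),\ell)$ in $C([0,\infty),\R^2)\times\D([0,\infty),\R)$.
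\end{theorem}

\begin{theorem}\label{cond}
Take
$\Phi(\lambda,\lambda')=\frac{\psi(\lambda)-\psi(\lambda')}{\lambda-\lambda'}-\alpha$.
As $a\to\infty$, the law of $(H_{t\wedge\zeta},H_{(\zeta-t)_+})_{t\ge0}$ under
$N_{(a)}$ converges weakly in $C([0,\infty),\R^2)$ to that of $(\lH,\rH)$.
\end{theorem}

Without immigration, Theorem \ref{main} is due to Grimvall \cite{Gr}. With
immigration, Kawazu and Watanabe \cite{KW} assume that the branching and
immigration factors of the Laplace transform converge separately. Li \cite{Li}
proves functional convergence by semigroup methods, and Caballero, P\'erez
Garmendia and Uribe Bravo \cite{CPU} prove it by a time change. These last two
works give sufficient conditions, and our proof of
(ii)$\Rightarrow$(iii) is a routine variant of Li's.

The difficult implication is (i)$\Rightarrow$(ii), and the only proof known to
us is that of \cite{Du}. It starts from the iterates of $g_p$, extracts
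subsequential limit kernels, excludes several degeneracies, identifies the
kernels by Silverstein's classification, proves uniqueness of the limit, and
concludes by Grimvall's theorem. It treats $x=0$ and $x>0$ separately. We
condition on the {\it last} generation, which gives an equation that is linear
in the two mechanisms at a fixed $\lambda$. Cramer's rule then replaces all of
these steps, for all $x$ at once. Integrating in time and inverting a matrix is
a known way to prove differentiability of a flow; see its use for affine
processes in \cite{KST}. What appears to be new is its application to the
forward equation of the discrete chains, from a single starting point.

For the trees, the substantial input is the immigration-free limit theorem of
Duquesne and Le Gall \cite{DLG}, on which \cite{Du} also relies. The
decomposition along the spine is that of \cite{Du}, applied directly to
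contours. Identifying generation sizes through occupation measures comes from
Section 2.5 of \cite{DLG}. Ray-Knight theorems are obtained from discrete
approximations in \cite{KW,Li,Cl}. The comparison with the size-biased tree is
classical; see \cite{Ke,LPP,He}. Taken alone, the Poisson computation of
\cite{Du} remains a more direct route to Theorem \ref{RK}. The gain here is
that the three tree theorems follow together, with no theory of local times
and no Bismut decomposition.

Section 2 proves Theorem \ref{main} and does not depend on Section 3. Section
3.1 collects what we need on trees without immigration, and Sections 3.2 and
3.3 prove the remaining theorems.

\section{The invariance principle}

\subsection{The discrete mechanisms.}

Let $g_p,f_p$ be the generating functions of $\mu_p,\nu_p$. For $\lambda\ge0$
set
$$\psi_p(\lambda)=p\gamma_p\log\big(e^{\lambda/p}g_p(e^{-\lambda/p})\big),
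\qquad\varphi_p(\lambda)=-\gamma_p\log f_p(e^{-\lambda/p}).$$
The two measures in (\ref{rw}) have Laplace transforms $e^{\psi_p}$ and
$e^{-\varphi_p}$. Thus $\psi_p$ is convex, $\varphi_p$ is concave and
nondecreasing, and both vanish at $0$. Put
$$h_p(\lambda)=\lambda-\psi_p(\lambda)/\gamma_p\in[0,\infty),\qquad
\theta_p(\lambda)=e^{-\varphi_p(\lambda)/\gamma_p}\in(0,1].$$
The transition law of the chain reads
\begin{equation}\label{step}
\E\big[e^{-\lambda Y^p_{(n+1)/\gamma_p}}\mid Y^p_{n/\gamma_p}\big]
=\theta_p(\lambda)\,e^{-h_p(\lambda)Y^p_{n/\gamma_p}} .
\end{equation}
We need the following standard form of the continuity theorem.

\begin{lemma}\label{lap}
(a) The first limit in (\ref{rw}) implies $\psi_p\to\psi$ locally uniformly on
$(0,\infty)$.

\noindent(b) If $\psi_p$ converges on some interval $(0,\lambda_0)$ to a
finite function $\psi$ with $\psi(0+)=0$, then the first limit in (\ref{rw})
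holds, for a process $X$ whose exponent extends $\psi$.

\noindent The same holds for $\varphi_p$ and the second limit.
\end{lemma}

\noindent{\bf Proof:} Let $S_p$ be the sum of $n_p=p\gamma_p$ independent
copies of $\eta_p=(\xi-1)/p$, with $\xi\sim\mu_p$.

(a) The characteristic functions of $S_p$ converge locally uniformly to one
that does not vanish. Taking logarithms shows that
$n_p(\E[e^{iz\eta_p}]-1)$ is bounded, uniformly in $z\in[0,1]$, for large $p$.
For $y\ge-1$ we have
$$e^{-\lambda y}-1\le-\lambda\sin y+C_\lambda\int_0^1(1-\cos zy)\,dz,$$
because the integral is at least a constant times $y^2\wedge1$. Hence
$\E[e^{-\lambda S_p}]\le\exp(n_p\E[e^{-\lambda\eta_p}-1])$ is bounded in $p$,
for every $\lambda$. So the variables $e^{-\lambda S_p}$ are uniformly
integrable and $\psi_p\to\psi$. Convexity makes this locally uniform.

(b) Since $\E[e^{-\lambda S_p}]$ is bounded for each $\lambda<\lambda_0$, every
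vague limit point of the laws of $S_p$ has Laplace transform $e^\psi$ on
$(0,\lambda_0)$. This determines it, and its mass is $e^{\psi(0+)}=1$. So $S_p$
converges in law. As a limit of sums of i.i.d.\ variables bounded below by
$-1/p$, the limit is infinitely divisible with no L\'evy mass on
$(-\infty,0)$; see Chapter 15 of \cite{Ka}.

For $\varphi_p$ the variables are nonnegative and the usual continuity theorem
applies.\cqfd

\subsection{Proof of Theorem \ref{main}.}

\noindent{\bf Proof that (i) implies (\ref{cons}) and (\ref{rw}):}
Set $L(t,\lambda)=\E[e^{-\lambda Z_t}]$. For $\lambda>0$, both $L$ and
$\partial_\lambda L$ are bounded and continuous in $t$, and
$L(0,\lambda)=e^{-\lambda x}$. Choose $s$ with $\P(Z_s\ne x)>0$ and put
$$G(\lambda)=\log L(s,\lambda)+\lambda x .$$
The function $G$ is either strictly convex or linear with nonzero slope. So we
can fix $\lambda_0>0$ such that $G'$ has no zero in $(0,\lambda_0)$. In
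particular $G$ is injective on $[0,\lambda_0)$.

For $q>0$ define
$$R_q(\lambda)=\int_0^\infty qe^{-qt}L(t,\lambda)\,dt,\qquad
R_{p,q}(\lambda)=\int_0^\infty qe^{-qt}\,\E[e^{-\lambda Y^p_t}]\,dt .$$
These are Laplace transforms of probability measures on $[0,\infty)$, and
$R_{p,q}\to R_q$ by dominated convergence. The convergence is therefore locally
uniform on $[0,\infty)$, and that of the derivatives is locally uniform on
$(0,\infty)$. Also $R_q'<0$, since $Z$ is stochastically continuous and not
identically $0$.

With $\kappa=e^{-q/\gamma_p}$, the integral $R_{p,q}$ gives generation $n$ the
weight $(1-\kappa)\kappa^n$. Summing (\ref{step}) against these weights gives
the key identity
\begin{equation}\label{key}
R_{p,q}(\lambda)=(1-\kappa)\,e^{-\lambda[px]/p}
+\kappa\,\theta_p(\lambda)\,R_{p,q}(h_p(\lambda)).
\end{equation}
In the first two claims, $\lambda\in(0,\lambda_0)$ is fixed and we write
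$h_p,\theta_p$ for $h_p(\lambda),\theta_p(\lambda)$.

\head{Claim 1:} $h_p\to\lambda$ and $\theta_p\to1$.

\head{Proof of Claim 1:} Let $(\theta,h)\in[0,1]\times[0,\infty]$ be a limit
point of $(\theta_p,h_p)$. By (\ref{key}),
$\theta_pR_{p,q}(h_p)\to R_q(\lambda)$. If $h>\lambda'>\lambda$, this would give
$R_q(\lambda)\le R_q(\lambda')$, which is false. So $h\le\lambda$ and
$\theta R_q(h)=R_q(\lambda)$ for all $q$. By uniqueness of Laplace transforms
in $t$, we have $\theta L(t,h)=L(t,\lambda)$ for all $t\ge0$. Comparing $t=s$
with $t=0$ gives $G(h)=G(\lambda)$. Hence $h=\lambda$, and then
$\theta=1$.\cqfd

\head{Claim 2:} $\psi_p(\lambda)$ and $\varphi_p(\lambda)$ have finite limits
$\psi(\lambda)$ and $\varphi(\lambda)$, and for all $q>0$,
\begin{equation}\label{lin}
R_q'(\lambda)\,\psi(\lambda)+R_q(\lambda)\,\varphi(\lambda)
=q\big(e^{-\lambda x}-R_q(\lambda)\big).
\end{equation}

\head{Proof of Claim 2:} Rearrange (\ref{key}) as
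$$\gamma_p\big(R_{p,q}(\lambda)-R_{p,q}(h_p)\big)
+\gamma_p(1-\theta_p)R_{p,q}(h_p)
=\gamma_p(\kappa^{-1}-1)\big(e^{-\lambda[px]/p}-R_{p,q}(\lambda)\big).$$
We have $\gamma_p(\lambda-h_p)=\psi_p(\lambda)$ and, by Claim 1,
$\gamma_p(1-\theta_p)=(1+o(1))\varphi_p(\lambda)$. The mean value theorem and
Claim 1 therefore give
$$\big(R_q'(\lambda)+o(1)\big)\psi_p(\lambda)
+\big(R_q(\lambda)+o(1)\big)\varphi_p(\lambda)
=q\big(e^{-\lambda x}-R_q(\lambda)\big)+o(1).$$
The vectors $(R'_q(\lambda),R_q(\lambda))$, $q>0$, span $\R^2$. Otherwise
$R'_q(\lambda)=cR_q(\lambda)$ for some $c$ and all $q$, so that
$\partial_\lambda L(t,\lambda)=cL(t,\lambda)$ for all $t$. Then $t=0$ gives
$c=-x$, and $t=s$ gives $G'(\lambda)=0$, a contradiction. Choose two values of
$q$ with independent vectors. The corresponding two equations form a linear
system whose matrix has an invertible limit, so its solution
$(\psi_p(\lambda),\varphi_p(\lambda))$ converges.\cqfd

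\head{Claim 3:} $\varphi(0+)=\psi(0+)=0$, and (\ref{cons}) holds.

\head{Proof of Claim 3:} The ratio $\psi(\lambda)/\lambda$ is nondecreasing,
as is $\psi_p(\lambda)/\lambda$. So $\psi(\lambda)\le C\lambda$ near $0$, for
some $C>0$. Write $R=R_1$. By (\ref{lin}),
$$0\le\varphi(\lambda)R(\lambda)\le e^{-\lambda x}-R(\lambda)
+C\lambda|R'(\lambda)| .$$
The right side tends to $0$ with $\lambda$, because $R(0+)=1$ and
$\lambda ye^{-\lambda y}\to0$ boundedly. Hence $\varphi(0+)=0$. Now (\ref{lin})
gives $\psi R'\to0$. Since $|R'|$ increases as $\lambda\downarrow0$, we get
$\psi(0+)=0$.

If $0\le\psi(\lambda)\le C\lambda$ near $0$, then (\ref{cons}) is clear.
Otherwise $\psi<0$ near $0$, and there (\ref{lin}) gives
$|\psi|\,|R'|\le1-R$. This says $1/|\psi|\ge(\log(1-R))'$, which is not
integrable at $0$ since $R(0+)=1$.\cqfd

Lemma \ref{lap}(b) now gives (\ref{rw}).\cqfd

\head{Proof that (\ref{cons}) and (\ref{rw}) imply functional convergence:}
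We use the standard criterion for Markov chains (\cite{EK}, Chapter 4, Theorem
2.12). Suppose that $(P_t)$ is a Feller semigroup on $C_0([0,\infty))$, that
$Q_p$ are transition operators on $p^{-1}\N$, and that
$\sup_{p^{-1}\N}|Q_p^{[\gamma_pt]}F-P_tF|\to0$ for all $t$ and all $F\in C_0$.
If the initial laws converge, then the chains, sped up by $\gamma_p$, converge
in $\D$ to the Feller process. By the Stone-Weierstrass theorem it is enough to
consider $F(y)=e^{-\lambda y}$ with $\lambda>0$.

By convexity, $\psi(w)\le Cw$ on $(0,\lambda]$ and $\psi(w)\ge-Cw$ on
$[\lambda,\infty)$. So $u(\cdot,\lambda)$ stays in $(0,\infty)$, and
(\ref{cbi}) shows that the CSBPI semigroup is Feller. Iterating (\ref{step})
gives
\begin{equation}\label{iter}
Q_p^nF(y)=\exp\Big(-y\,h_p^{\circ n}(\lambda)
-\frac1{\gamma_p}\sum_{k<n}\varphi_p(h_p^{\circ k}(\lambda))\Big).
\end{equation}
Iterating $h_p$ is Euler's scheme for $u$. Let $J\subset(0,\infty)$ be a compact
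neighbourhood of $u([0,t],\lambda)$. On $J$ the function $\psi$ is Lipschitz,
and $\psi_p\to\psi$, $\varphi_p\to\varphi$ uniformly by Lemma \ref{lap}(a). As
long as the iterates stay in $J$, the errors
$e_n=|h_p^{\circ n}(\lambda)-u(n/\gamma_p,\lambda)|$ satisfy
$$e_{n+1}\le(1+C/\gamma_p)\,e_n+o(1/\gamma_p),$$
uniformly in $n<[\gamma_pt]$. Since $e_0=0$, induction shows that they do stay
in $J$ for large $p$, and that $\max_{n\le\gamma_pt}e_n\to0$. Hence
(\ref{iter}), with $n=[\gamma_pt]$, converges to (\ref{cbi}). The convergence
is uniform in $y$ because $u(t,\lambda)>0$.\cqfd

\head{Conclusion:} For $y=x$, the logarithm of (\ref{cbi}) has time derivative
$(x\psi-\varphi)(u(t,\lambda))$. So the CSBPI$(\psi,\varphi)$ started at $x$ is
constant if and only if $\varphi=x\psi$. The two implications just proved
therefore give (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Finally (iii) implies
(i), because a CSBPI is stochastically continuous.\cqfd

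\section{Limit theorems for the trees}

\subsection{Trees without immigration.}

Join the roots of a sequence of independent GW$(\mu_p)$-trees to a common extra
vertex. Let $\gamma_pC^p_t$ be the contour of this forest at time
$2p\gamma_pt$. Let $pK^p_t$ be the rank of the tree being visited at that time,
taken right-continuous in $t$.

\begin{theorem}[\cite{DLG}, Corollary 2.5.1]\label{DLG}
Under (\ref{grey}) and (\ref{A}), $(C^p,K^p)$ converges in distribution to
$(H,-I)$, for locally uniform convergence.
\end{theorem}

In \cite{DLG} the extra edges are replaced by a pause of two time units after
each tree. This changes the unscaled contour by at most $2$.

The next lemma shows that every $(\psi,\Phi)$ can be approximated. The
offspring law is a variant of the one in Section 3.2 of \cite{DLG}.

\begin{lemma}\label{approx}
Assume (\ref{grey}). Choose integers $\gamma_p\ge\psi'(p)$ increasing to
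infinity, and set
$$g_p(s)=s+\frac{\psi(p(1-s))}{p\gamma_p}.$$
Then $g_p$ generates a law $\mu_p$ of mean $m_p=1-\alpha/\gamma_p$ that
satisfies (\ref{A}). Moreover, for every $(U,V)$ there are laws $\rho_p$
satisfying (\ref{B}).
\end{lemma}

\noindent{\bf Proof:} We have $g_p(1)=1$ and $g_p'(1)=m_p$. The Taylor
coefficients of $g_p$ are nonnegative, because $\psi\ge0$,
$\psi'(p)\le\gamma_p$, and $(-1)^k\psi^{(k)}\ge0$ for $k\ge2$. Next,
$$\psi_p(\lambda)=p\gamma_p\log\Big(1+
\frac{e^{\lambda/p}\psi(p(1-e^{-\lambda/p}))}{p\gamma_p}\Big)
\longrightarrow\psi(\lambda),$$
so Lemma \ref{lap}(b) gives the first part of (\ref{A}).

Put $v_n=p(1-g_p^{\circ n}(0))>0$. Since $\psi$ is increasing,
\begin{equation}\label{rec}
v_{n+1}=v_n-\psi(v_n)/\gamma_p\qquad\hbox{and}\qquad
\int_{v_{n+1}}^{v_n}\frac{d\lambda}{\psi(\lambda)}\ge\frac1{\gamma_p}.
\end{equation}
By (\ref{v}), it follows that $v_n\le v(n/\gamma_p)$. So the lower limit in
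(\ref{A}) is at least $e^{-v(\delta)}$.

For $\rho_p$, take the law of two Poisson variables, conditionally independent
given $(U,V)$, with means $pU_{1/\gamma_p}$ and $pV_{1/\gamma_p}$. The sum of
$\gamma_p$ independent copies has the same form, with means $pU_1$ and $pV_1$.
The law of large numbers gives (\ref{B}).\cqfd

\subsection{Proof of Theorems \ref{RK} and \ref{contour}.}

Assume (\ref{A}) and (\ref{B}), and put
$(U^p_a,V^p_a)=p^{-1}\sum_{k<[\gamma_pa]}(i_k,j_k)$. By Skorohod's theorem on
random walks (\cite{Ka}, Chapter 16), (\ref{B}) implies that $(U^p,V^p)$
converges in distribution to $(U,V)$ in $\D$. For large $p$ there are
infinitely many bushes on each side. Read in the order in which the contours
meet them, they form two GW$(\mu_p)$-forests, independent of each other and of
$(U^p,V^p)$. We apply Theorem \ref{DLG} to both forests and realize the three
convergences almost surely. Let $(C^p,K^p)$ code the left forest.

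\head{The contours.} The bush visited at forest time $t$ is attached to the
spine at rescaled height
$$A^p_t=\inf\{a:U^p_a\ge K^p_t\}-1/\gamma_p .$$
Since $U$ is strictly increasing and unbounded, the passage times of $U^p$
converge locally uniformly to the continuous function $U^{-1}$. Hence
$A^p\to A:=U^{-1}_{-I}$ locally uniformly, and $A_0=0$.

Consider the left walker at rescaled time $t$. Let $B=B^p_t$ be the rescaled
length of spine it has climbed. Let $\sigma\le t$ be the rescaled time it has
spent off the spine. With $A^p_{0-}=0$, we have
$$t=\sigma+\frac{B}{2p},\qquad A^p_{\sigma-}\le B\le A^p_\sigma,\qquad
\lC^p_t=C^p_\sigma+B .$$
These relations give in turn $\sigma-t\to0$, $B^p\to A$ and
$\lC^p\to H+A=\lH$, all locally uniformly. Furthermore $\lC^p$ stays above
$B^p_t$ after time $t$, and $A_t\to\infty$ as $t\to\infty$. So for each level
there is a time after which all $\lC^p$ with large $p$ stay above that level.
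The same holds on the right.

\head{The generation sizes.} Let $M_p$ be the sum of the occupation measures of
$\lC^p$ and $\rC^p$, and let $M$ be the same sum for $\lH$ and $\rH$. The
preceding paragraph shows that $M_p\to M$ vaguely, almost surely. The two
walkers together cross each edge of $\tau_p$ exactly twice, so
\begin{equation}\label{occ}
M_p(da)=\big(Y^p_{a+1/\gamma_p}+1/p\big)\,da .
\end{equation}
Conditions (\ref{cons}) and (\ref{rw}) hold with $W=U+V$. By Theorem
\ref{main}, $Y^p$ converges in distribution to a CSBPI$(\psi,\varphi)$ started
at $0$. Thus $(\lC^p,\rC^p,M_p,Y^p)$ is tight. Let $(\lH,\rH,M,Y)$ be any limit
point. Integration against a continuous compactly supported function is
continuous on $\D$, so (\ref{occ}) gives $M(da)=Y_a\,da$ almost surely. Since
$Y$ is right-continuous,
$$Y_a=\lim_{\epsilon\downarrow0}\epsilon^{-1}M((a,a+\epsilon])=\ell_a
\qquad\hbox{for all }a\ge0 .$$
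So $\ell$ exists and is a CSBPI$(\psi,\varphi)$. It is a function of
$(\lH,\rH)$, so the limit point is unique. This proves Theorem \ref{contour}.
It also proves Theorem \ref{RK}, since Lemma \ref{approx} provides an
approximating sequence for every $(\psi,\Phi)$.\cqfd

\subsection{Proof of Theorem \ref{cond}.}

Take $\mu_p$ from Lemma \ref{approx}. Let $\tau_p$ be the size-biased tree,
that is, $\rho_p(i,j)=\mu_p(i+j+1)/m_p$. At
$(s,s')=(1-\lambda/p,1-\lambda'/p)$, the generating function of $\rho_p$ is
$$\frac{g_p(s)-g_p(s')}{m_p(s-s')}
=\frac{1-(\alpha+\Phi(\lambda,\lambda'))/\gamma_p}{1-\alpha/\gamma_p}.$$
Its $\gamma_p$-th power tends to $e^{-\Phi(\lambda,\lambda')}$, so (\ref{B})
holds. By (\ref{grey}), $\Phi(\lambda,0)=\Phi(0,\lambda)=\psi(\lambda)/\lambda-\alpha$
is unbounded, so $U$ and $V$ are strictly increasing. Thus Theorem
\ref{contour} applies to $\tau_p$.

Let $\tau^a_p$ be a GW$(\mu_p)$-tree conditioned to reach generation
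$k=[\gamma_pa]$. Its two contours are time reversals of each other, and we
extend both by $0$.

\head{Claim 1:} The rescaled contours of $\tau^a_p$ converge in distribution to
$(H_{t\wedge\zeta},H_{(\zeta-t)_+})_{t\geq0}$ under $N_{(a)}$.

\head{Proof of Claim 1:} Realize Theorem \ref{DLG} almost surely. Let
$(s_1,s_2)$ carry the first excursion of $H$ exceeding $a$; this excursion has
law $N_{(a)}$. Since $v$ is continuous, no excursion has height exactly $a$.
So $H<a$ on $[0,s_1+\epsilon]$ for small $\epsilon$. For large $p$, $C^p$ is
positive on $[s_1+\epsilon,s_2-\epsilon]$, so a single tree is visited
throughout that interval. It is the first tree to reach generation $k$, and the
first such tree has the law of $\tau^a_p$. Its visit lies within
$[s_1-\epsilon,s_2+\epsilon]$, because $K^p$ is constant during the visit while
$I_{s_1-\epsilon}>I_{s_1}=I_{s_2}>I_{s_2+\epsilon}$. So the endpoints of the
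visit converge to $s_1$ and $s_2$, and the claim follows.\cqfd

\head{Claim 2:} Let $b>0$, $a>b+1$, $n=[\gamma_pb]$ and
$w=\psi(v(a-b-1))/v(a-b-1)$. The first $n$ generations of $\tau^a_p$ and
$\tau_p$ can be coupled so that they differ with probability at most
$e^{(w-\alpha)b}-1+o(1)$.

\head{Proof of Claim 2:} Let ${\bf t}$ be a tree of height $n$ with $z$
vertices at generation $n$. Let $P({\bf t})$ be the probability that a
GW$(\mu_p)$-tree begins with ${\bf t}$. Summing over the $z$ possible positions
of $u_n$, we see that $\tau_p$ begins with ${\bf t}$ with probability
$z\,m_p^{-n}P({\bf t})$. A GW$(\mu_p)$-tree reaches generation $j$ with
probability $v_j/p$. By a union bound, $\tau^a_p$ begins with ${\bf t}$ with
probability at most $zP({\bf t})\,v_{k-n}/v_k$. The second law is thus at most
$c_p=m_p^n\,v_{k-n}/v_k$ times the first, and their total variation distance is
at most $c_p-1$.

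For $j\ge k-n$ we have $v_j\le v(a-b-1)$. So (\ref{rec}) and convexity give
$v_{j+1}/v_j\ge1-w/\gamma_p$. Hence $\limsup c_p\le e^{(w-\alpha)b}$.\cqfd

Two trees with the same first $n$ generations have the same contours until
these reach height $n$. Let $F:C([0,T],\R^2)\to[0,1]$ be continuous. Letting
$p\to\infty$ in the coupling, we obtain
$$\Big|N_{(a)}\big(F(H_{\cdot\wedge\zeta},H_{(\zeta-\cdot)_+})\big)
-\E\big[F(\lH,\rH)\big]\Big|
\le e^{(w-\alpha)b}-1+\P\Big(\sup_{t\le T}\lH_t\vee\rH_t\ge b\Big).$$
As $a\to\infty$, we have $v(a-b-1)\to0$ and hence $w\to\alpha$. Letting
$a\to\infty$ and then $b\to\infty$ completes the proof.\cqfd

\end{document}
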